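\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Z}{\mathbb{Z}}
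\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pto}{\xrightarrow{\ p\ }}

\title[Representation zeta functions at zero]{The value at zero of the representation zeta functions of $p$-adic special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Representation zeta functions, Special values, Witten zeta functions, Euler--Poincar\'e measure}
\subjclass[2020]{Primary 11M41, Secondary 22E50, 20E18}

\begin{document}

\begin{abstract}
We prove that the representation zeta function of a compact open subgroup of a $p$-adic group of type $A$ is regular at $s=0$ when $p$ is odd. For subgroups of $\SL_n$ and of its inner forms, with $p\nmid 2n$, we obtain a closed formula for the value at $s=0$. For $\SL_n(\Z_p)$ it equals $\gcd(n,p-1)^2\varphi(n)/((1-p)\cdots(1-p^{n-1}))$. This is the $p$-adic counterpart of the evaluation of Witten zeta functions at the origin, and it holds in every rank although the characters of these groups are not known. As an application, we find the $p$-adic limits of the number of conjugacy classes of $\SL_n(\Z/p^k\Z)$ and of the normalized number of similarity classes of matrices over $\Z/p^k\Z$.
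\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $K$ be a compact group which has a finite number $r_i(K)$ of continuous irreducible characters of each degree $i$. Its representation zeta function is the Dirichlet series
$$ \zeta_K(s):=\sum_{\chi\in\Irr(K)}\chi(1)^{-s}=\sum_{i\geq1}r_i(K)\,i^{-s}. $$
For a finite group, $\zeta_K(-2)$ is the order and $\zeta_K(0)$ is the number of conjugacy classes. For an infinite group, one asks what becomes of these two numbers after meromorphic continuation.

If $K$ is a simply connected compact Lie group, then $\zeta_K$ is a Witten zeta function. The numbers $\zeta_K(0)$ and $\zeta_K'(0)$ enter the asymptotic formula for the number of representations of given dimension (see \cite{Romik}). Rutard \cite{Rutard} computed them for $\mathfrak{so}(5)$ and $\fg_2$, Au \cite{Au} treated rank three, and Au and Onodera \cite{AO} have now obtained them for every root system. For instance, $\zeta_{\mathrm{SU}(n)}(0)=(-1)^{n-1}/n$. All these computations start from Weyl's dimension formula.

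The Witten zeta function is one factor of an Euler product. Indeed, for $n\geq3$ we have (see \cite{LL})
$$ \zeta_{\SL_n(\Z)}(s)=\zeta_{\mathrm{SU}(n)}(s)\prod_p\zeta_{\SL_n(\Z_p)}(s). $$
Much less is known about the $p$-adic factors. They are meromorphic on $\mathbb{C}$ by the following theorem.

\begin{theorem}[Jaikin-Zapirain \cite{JZ}]
\label{th:JZ}
Let $p$ be odd, and let $K$ be a compact $p$-adic analytic group with perfect Lie algebra. Then $\zeta_K(s)$ is a finite sum of terms $a^{-s}R_a(p^{-s})$, where $a\geq1$ is an integer and $R_a\in\Q(t)$.
\end{theorem}

However, nothing replaces Weyl's formula. Already over $\Z/p^2\Z$, the classification of the similarity classes of matrices of arbitrary size, and that of the characters of the general linear groups, are wild problems (see \cite{Nag}). Explicit zeta functions are available for $\SL_2$ \cite{JZ}, for $\SL_3$ \cite{AKOV1,AKOV2}, for principal congruence subgroups of $\SL_4$ \cite{Zordan}, and for division algebras of prime degree \cite{Shechter}. To our knowledge, the only special value known in every rank is $\zeta_K(-2)=0$, due to Gonz\'alez-S\'anchez, Jaikin-Zapirain and Klopsch \cite{GJK}. They observed that the series $\zeta_K(-e)$ converges $p$-adically for integers $e\geq1$, because large degrees are divisible by large powers of $p$. This argument gives nothing at $s=0$, where it does not even exclude a pole. In this paper we determine $\zeta_K(0)$ for special linear groups of every rank.

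\subsection{Notation}
The prime $p$ is always odd. Let $F$ be a finite extension of $\Q_p$, with ring of integers $\cO$, uniformizer $\pi$ and residue field of order $q$. The valuation $v$ is normalized by $v(\pi)=1$, and it is extended to $\overline F$ and to division algebras over $F$. We fix an additive character $\psi$ of $F$ which is trivial on $\pi\cO$ but not on $\cO$.

By a lattice we mean an $\cO$-lattice of full rank. We write $\tr$ and $\Nrd$ for the reduced trace and norm. In a space on which the form $\tr(xy)$ is nondegenerate, we set $L^\perp:=\{x;\ \psi(\tr(xL))=1\}$, and we use the self-dual Haar measure, for which $\vol(L)\vol(L^\perp)=1$.

The number of conjugacy classes of a finite group $\Gamma$ is $\cl(\Gamma)$. If $\eta$ is an irreducible character of a normal subgroup of $K$, then $K_\eta$ is its inertia group, and $\Irr(K|\eta)$ is the set of irreducible characters of $K$ lying over $\eta$. The letters $\varphi$ and $\mu$ denote the functions of Euler and M\"obius. We fix an embedding of $\Q(\sqrt q)$ in $\overline\Q_p$, and we write $u_k\pto u$ for $p$-adic convergence.

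\subsection{Main results}
We say that a connected algebraic group $G$ over $F$ is of \emph{type $A$} if it is isogenous over $\overline F$ to $\SL_n$ for some $n\geq2$. This includes special unitary groups.

\begin{maintheorem}
\label{th:A}
Let $G$ be of type $A$, and let $K$ be a compact open subgroup of $G(F)$. Then $r_i(K)\pto0$ as $i\to\infty$, and $\zeta_K(s)$ is regular at $s=0$. Moreover, for any decreasing sequence $(K_k)$ of open normal subgroups of $K$ with trivial intersection, we have
$$ \cl(K/K_k)\pto\zeta_K(0). $$
\end{maintheorem}

\begin{maintheorem}
\label{th:B}
Let $D$ be a central division algebra of degree $d$ over $F$, with maximal order $\cO_D$. Let $m\geq1$, and assume that $n:=md\geq2$ is prime to $p$. For every open subgroup $K$ of $\SL_m(\cO_D)$, we have
$$ \zeta_K(0)=|K\cap F^\times|^2\cdot\frac{\mu(d)\varphi(n)}{\varphi(d)}\cdot\frac{[\SL_m(\cO_D):K]}{\prod_{i=1}^{m-1}(1-q^{di})}. $$
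In particular,
$$ \zeta_{\SL_n(\cO)}(0)=\frac{\gcd(n,q-1)^2\,\varphi(n)}{(1-q)(1-q^2)\cdots(1-q^{n-1})}. $$
\end{maintheorem}

Every compact open subgroup of $\SL_m(D)$ is conjugate under $\GL_m(D)$ to such a group $K$. The second factor in the formula is a Ramanujan sum. The third factor is the inverse of the volume of $K$ for Serre's Euler--Poincar\'e measure on $\SL_m(D)$ (see \cite{Serre}). Thus $\zeta_K(0)$ is multiplicative in the index, apart from the contribution of the center, just as an Euler characteristic is. It vanishes exactly when $d$ is not squarefree.

Our last result concerns two classical counting problems. Let $s_n(k)$ be the number of similarity classes in $\Mat_n(\cO/\pi^k\cO)$.

\begin{maintheorem}
\label{th:C}
Assume that $n\geq2$ is prime to $p$. As $k\to\infty$, we have
$$ \cl\big(\SL_n(\cO/\pi^k\cO)\big)\pto\frac{\gcd(n,q-1)^2\,\varphi(n)}{\prod_{i=1}^{n-1}(1-q^i)},\qquad \frac{s_n(k)}{q^k}\pto\frac{\varphi(n)}{\prod_{i=1}^{n-1}(1-q^i)}. $$
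\end{maintheorem}

\begin{example}
The formula of \cite{JZ} for $\SL_2(\cO)$ gives at $s=0$ the value
$$ q+4+\frac{q^2+3q}{1-q}=\frac4{1-q}, $$
in agreement with Theorem \ref{th:B}. By \cite{AOPV}, we have
$$ s_3(k)=\frac{q^{3k+3}+q^{3k-1}-q^{2k+2}-q^{2k+1}-q^{2k}-q^{2k-1}+2q^k}{(q-1)(q^2-1)}, $$
in agreement with Theorem \ref{th:C}.
\end{example}

We do not treat $p=2$, and we do not compute the value when $p$ divides $n$. The restriction to type $A$ is explained in Remark \ref{rem:type}.

\subsection{Paper's layout}
In \S\ref{sec:reg}, we prove Theorem \ref{th:A}. The idea of summing the series $p$-adically comes from \cite{GJK}, but here the divisibility must come from the number of characters instead of their degrees. We show that almost all characters fall into packets whose size is a large power of $p$.

In \S\ref{sec:dep}, we write class numbers as oscillatory integrals with phase $\tr(x[a,b])$. The cyclic symmetry of this phase shows that the values $\zeta_K(0)$ are governed by a single constant, independent of $K$.

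In \S\ref{sec:comp}, we compute this constant. We cannot evaluate the integrals individually, but we evaluate exactly their alternating sum over the facets of the Bruhat--Tits building. This proves Theorem \ref{th:B}.

In \S\ref{sec:app}, we deduce Theorem \ref{th:C}.

\section{Regularity of $\zeta_K(s)$ at $s=0$}
\label{sec:reg}

In this section $G$ is of type $A$, and $\fg$ is the Lie algebra of $G(F)$. We choose a finite extension $F'/F$ which splits $G$. This gives a homomorphism $G(F)\to\PGL_n(F')$ and an identification $\fg\otimes_FF'=\mathfrak{sl}_n(F')$. The trace form is a multiple of the Killing form, so it is $F$-valued and nondegenerate on $\fg$.

\subsection{Kirillov's orbit method}
We call a lattice $\fn\subset\fg$ \emph{small} if $[\fn,\fn]\subseteq p\fn$ and if $N:=\exp\fn$ is a uniform open subgroup of $G(F)$ with Lie lattice $\fn$. Any lattice becomes small after multiplication by a large power of $\pi$. We set $N_j:=\exp(p^j\fn)$. The exponential maps the cosets of $p^j\fn$ onto the cosets of $N_j$, so it preserves Haar measure (see \cite{DDMS}).

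\begin{proposition}[\cite{Howe1}, \cite{BS}]
\label{prop:orbit}
Let $\fn$ be small. There is a bijection between the $N$-orbits $\Omega$ in $\fg/\fn^\perp$ and $\Irr(N)$, under which $\Omega$ corresponds to the character
$$ \exp a\longmapsto|\Omega|^{-1/2}\sum_{x\in\Omega}\psi(\tr(xa)). $$
\end{proposition}

By the formula, this bijection commutes with the normalizer of $N$ in $G(F)$, and the character of $N$ attached to $x\in\fg$ lies over the character of $N_j$ attached to $x$.

\begin{lemma}
\label{lem:stab}
Let $\fn$ be small, let $\Lambda$ be a lattice with $[\fn,\Lambda]\subseteq p\Lambda$, and let $x\in\fg$, $a\in\fn$. Then $\exp a$ fixes $x+\Lambda$ if and only if $[a,x]\in\Lambda$. Hence the $N$-orbit of $x+\Lambda$ has $[\fn:\{a\in\fn;\ [a,x]\in\Lambda\}]$ elements.
\end{lemma}

\begin{proof}
We have $\Ad(\exp a)x-x=u([a,x])$ with $u=\sum_{i\geq0}(\ad a)^i/(i+1)!$. Since $p$ is odd, $u$ is congruent to the identity modulo $p$ on $\Lambda$, so $u(\Lambda)=\Lambda$.
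\end{proof}

\begin{lemma}
\label{lem:mult}
Let $x\in\fg$, set $\fs(x):=\{a\in\fn;\ [a,x]\in\fn^\perp\}$, and write $\fn/\fs(x)\simeq\bigoplus_i\Z/p^{e_i}\Z$. Let $\theta\in\Irr(N)$ and $\eta\in\Irr(N_j)$ be attached to $x$. The multiplicity $t$ of $\eta$ in the restriction of $\theta$ satisfies $t^2\leq\prod_{e_i<2j}p^{e_i}$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:stab} to the $N$-orbit of $x+\fn^\perp$, and to the orbits of $x+p^{-j}\fn^\perp$ under $N$ and under $N_j$. With $u_+:=\max(u,0)$, we get
$$ \theta(1)^2=p^{\sum e_i},\qquad [N:N_\eta]\,\eta(1)^2=p^{\sum(e_i-j)_+},\qquad \eta(1)^2=p^{\sum(e_i-2j)_+}. $$
Since $\theta(1)=t[N:N_\eta]\eta(1)$, the exponent of $p$ in $t^2$ is the sum of the numbers $e_i-2(e_i-j)_++(e_i-2j)_+$. Each of them is at most $e_i$, and vanishes if $e_i\geq2j$.
\end{proof}

\subsection{Packets of characters}
We fix a compact open subgroup $K$ of $G(F)$, and a small $K$-stable lattice $\fn$ with $N\subseteq K$. Let $\cX$ be the set of $K$-orbits in $\Irr(N)$. By Proposition \ref{prop:orbit}, it is also the set of $K$-orbits in $\fg/\fn^\perp$.

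Let $j\geq0$ and $\eta\in\Irr(N_j)$. By the Clifford correspondence, induction identifies the set of $K_\eta$-orbits in $\Irr(N_\eta|\eta)$ with the set of elements of $\cX$ lying over $\eta$. The linear characters of $K_\eta/N_j$ of $p$-power order act on the first set by multiplication.

\begin{definition}
The orbits of these actions, for all $\eta\in\Irr(N_j)$, are called the \emph{$j$-packets}. They form a partition of $\cX$, and the size of each is a power of $p$.
\end{definition}

\begin{lemma}
\label{lem:packets}
Let $\xi,\xi'\in\cX$ belong to the same $j$-packet.
\begin{enumerate}
\item[i)] They lie over the same characters of $N_j$, so they have representatives in $\fg$ which are congruent modulo $p^{-j}\fn^\perp$.
\item[ii)] There is a bijection $\Irr(K|\xi)\to\Irr(K|\xi')$ which preserves degrees.
\item[iii)] For $i\leq j$, the $i$-packets of $\xi$ and of $\xi'$ have the same size.
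\end{enumerate}
\end{lemma}

\begin{proof}
Part i) is clear. Let $\xi$ and $\xi'$ be represented by $\vartheta\in\Irr(N_\eta|\eta)$ and by $\vartheta\lambda$, where $\lambda$ is a linear character of $K_\eta/N_j$. Induction is a bijection from $\Irr(K_\eta|\vartheta)$ to $\Irr(K|\xi)$, and likewise for $\xi'$. Multiplication by $\lambda$ therefore proves ii).

For iii), set $M:=N_i\cap K_\eta$. Let $\kappa$ be an irreducible constituent of $\vartheta|_M$, and let $T$ be its stabilizer in $K_\eta$. Then $\eta':=\Ind_M^{N_i}\kappa$ is irreducible and lies under $\xi$. An element of $K_{\eta'}$ can be multiplied by an element of $N_i$ so that it fixes $\eta$, and then it fixes the Clifford correspondent $\kappa$ of $\eta'$. Hence
$$ K_{\eta'}=N_iT,\qquad K_{\eta'}\cap K_\eta=T,\qquad K_{\eta'}/N_i=T/M. $$
The Clifford correspondence over $\eta$ in the group $N_{\eta'}$ gives a bijection
$$ \Irr(T\cap N|\kappa)\longrightarrow\Irr(N_{\eta'}|\eta'). $$
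It commutes with $T$ and with multiplication by linear characters of $T/M$. Write $\vartheta=\Ind_{T\cap N}^{N_\eta}\vartheta_1$ with $\vartheta_1$ over $\kappa$. The $i$-packet of $\xi$ is then in bijection with the set of $T$-orbits of the characters $\vartheta_1\lambda_1$, where $\lambda_1$ runs over the linear characters of $T/M$ of $p$-power order.

If we replace $\vartheta$ by $\vartheta\lambda$, we may replace $\kappa$ and $\vartheta_1$ by $\kappa\lambda$ and $\vartheta_1\lambda$. The group $T$ does not change, because $\lambda$ is $K_\eta$-invariant. Thus multiplication by $\lambda$ is a bijection between the two $i$-packets.
\end{proof}

\subsection{Existence of large packets}

\begin{lemma}
\label{lem:trace}
Let $B$ be a finite-dimensional unital associative algebra over a field. If the center of $B$ has dimension at least $2$, then so does $B/[B,B]$.
\end{lemma}

\begin{proof}
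We may assume that the field is algebraically closed. The claim is clear if $B$ has two non-isomorphic simple modules. Otherwise $B$ is a matrix algebra over a local algebra $B_0$, whose radical $J$ is nonzero by the hypothesis on the center. Then $B/[B,B]\simeq B_0/[B_0,B_0]$ surjects onto the commutative algebra $B_0/J^2$, which has dimension at least $2$.
\end{proof}

\begin{proposition}
\label{prop:large}
For every $f\geq1$ there exists $J$ such that all but finitely many elements of $\cX$ belong to a $j$-packet of size at least $p^f$ for some $j\leq J$.
\end{proposition}

\begin{proof}
Assume the contrary. Then there are distinct elements $\xi_\nu\in\cX$ $(\nu\geq1)$ such that the $j$-packet of $\xi_\nu$ has size less than $p^f$ for all $j\leq\nu$. Let $x_\nu\in\fg$ represent $\xi_\nu$, so that $x_\nu\to\infty$. After passing to a subsequence, we may assume the following.
\begin{itemize}
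\item There are integers $b_\nu\to+\infty$ such that $p^{b_\nu}x_\nu$ converges to some $z\neq0$.
\item There is an $\cO$-submodule $\fs$ of $\fn$ such that, for each $i$, we have $\fs(x_\nu)+p^i\fn=\fs+p^i\fn$ for all large $\nu$.
\end{itemize}

i) We first construct a limit of the stabilizers. Set $\fc:=F\fs$ and
$$ B:=F'\cdot1\oplus(\fc\otimes_FF')\subseteq\Mat_n(F'). $$
By the definition of $\fs$, each element of $B$ is the limit of a sequence of matrices $u_\nu$ with $[u_\nu,x_\nu]$ bounded. Conversely, each limit point of such a sequence lies in $B$. To see this, we remove the scalar part and decompose along a basis of $F'/F$, which reduces us to $u_\nu\in\fg$. Along a convergent subsequence, a fixed nonzero multiple of $u_\nu$ then lies in $\fs(x_\nu)$, so the limit lies in $\fc$.

By the Leibniz rule, $B$ is an associative algebra. It contains $z$. Moreover $z$ is central in $B$, because $[u_\nu,p^{b_\nu}x_\nu]\to0$. Since $z$ is nonzero and of trace zero, it is not a scalar. As $[B,B]=[\fc,\fc]\otimes_FF'$, Lemma \ref{lem:trace} gives $\fc\neq[\fc,\fc]$.

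Let $H$ be the inverse image of $B^\times/F'^\times$ in $K$. It is a compact $p$-adic Lie group with Lie algebra $\fc$. It acts trivially on $\fc/[\fc,\fc]$, since $ubu^{-1}-b=[ub,u^{-1}]$ for $u\in B^\times$ and $b\in B$. Choose a nonzero $\Q_p$-linear form $\tau$ on $\fc/[\fc,\fc]$. Then $\tau\circ\log$ is an $H$-invariant homomorphism on a sufficiently small open normal subgroup of $H$. Composing it with the transfer and rescaling, we get a continuous surjective homomorphism $\omega:H\to\Z_p$. Since $\fs$ is open in $\fc$, there exists $a\in\fs$ with $\exp a\in H$ and $\omega(\exp a)\neq0$.

We now fix three constants. Let $c_1$ be the $p$-adic valuation of $\omega(\exp a)$, let $p^{c_2}$ be the order of the torsion subgroup of $\fn/\fs$, and let $c_3$ be an integer with $p^{c_3}\geq[K:N]$. Composing $\omega$ with a character of $\Z_p$, we get a linear character $\lambda$ of $H$ of order $p^{f+c_1+c_2+c_3}$. We fix $j$ such that $\lambda$ is trivial on $H\cap N_j$, and we view $\lambda$ as a character of $HN_j/N_j$.

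ii) We show that the $j$-packet of $\xi_\nu$ is large when $\nu$ is large. Let $\theta\in\Irr(N)$ and $\eta\in\Irr(N_j)$ be attached to $x_\nu$, and let $\vartheta\in\Irr(N_\eta|\eta)$ induce $\theta$. We have $K_\eta=N_jS_\nu$, where $S_\nu$ is the stabilizer of $x_\nu+p^{-j}\fn^\perp$ in $K$.

Suppose that elements $g_\nu\in S_\nu$ converge along a subsequence. Their images in $\PGL_n(F')$ have convergent lifts $u_\nu\in\GL_n(F')$, and $[u_\nu,x_\nu]=(\Ad(g_\nu)x_\nu-x_\nu)u_\nu$ is bounded. So the limit lies in $H$. Since $HN_j$ is open and $K$ is compact, we get $K_\eta\subseteq HN_j$ for large $\nu$. Thus $\lambda$ restricts to a character of $K_\eta/N_j$.

For large $\nu$ we have $a\in\fs(x_\nu)+p^j\fn$, so $\exp a\in N_\eta$ by Lemma \ref{lem:stab}. Hence $\lambda|_{N_\eta}$ has order at least $p^{f+c_2+c_3}$. Also, for large $\nu$, the invariant factors of $\fn/\fs(x_\nu)$ which are smaller than $p^{2j}$ are those of $\fn/\fs$. By Lemma \ref{lem:mult}, we get $\vartheta|_{N_j}=t\eta$ with $t\leq p^{c_2}$.

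Suppose that a power of $\lambda|_{N_\eta}$, of order $o$, fixes $\vartheta$ under multiplication. The restriction of $\vartheta$ to its kernel is then a sum of $o$ irreducible characters, each of which lies over $\eta$. Hence $o\leq t$. It follows that there are at least $p^{f+c_3}$ distinct characters $\vartheta\lambda^i$. A $K_\eta$-orbit in $\Irr(N_\eta)$ has at most $[K:N]$ elements, so the $j$-packet of $\xi_\nu$ has at least $p^f$ elements. For large $\nu\geq j$, this is a contradiction.
\end{proof}

\begin{corollary}
\label{cor:partition}
For every $f\geq1$ there exist $J$ and a finite set $\cX_0\subset\cX$ such that $\cX\setminus\cX_0$ is a disjoint union of sets, each of which is a $j$-packet for some $j\leq J$ and has size divisible by $p^f$.
\end{corollary}

\begin{proof}
Let $\cX_0$ be the set of exceptions in Proposition \ref{prop:large}. For $\xi\notin\cX_0$, let $j(\xi)$ be the least $j$ such that the $j$-packet of $\xi$ has size at least $p^f$. By Lemma \ref{lem:packets} iii), the set where $j(\xi)=j$ is a union of $j$-packets.
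\end{proof}

\begin{remark}
\label{rem:type}
Type $A$ was used to prove that $\fc\neq[\fc,\fc]$. This can fail in other types. For example, the centralizer of a long root vector in $\mathfrak{sp}_4$ is perfect. We do not know whether Theorem \ref{th:A} holds for all semisimple groups.
\end{remark}

\subsection{Proof of Theorem \ref{th:A}}
Fix $f$, and take $J$ and $\cX_0$ as in Corollary \ref{cor:partition}. Let $\mathcal{E}$ be the finite set of irreducible characters of $K$ lying over $\cX_0$. By Lemma \ref{lem:packets} ii), we have
$$ r_i(K)\equiv|\{\chi\in\mathcal{E};\ \chi(1)=i\}|\pmod{p^f}\qquad(i\geq1). $$
Since $f$ is arbitrary, $r_i(K)\pto0$. The sum $\Sigma:=\sum_ir_i(K)$ thus converges in $\Z_p$, and $\Sigma\equiv|\mathcal{E}|\pmod{p^f}$.

For large $k$, the group $K_k$ lies in $N_J$ and in the kernel of every $\chi\in\mathcal{E}$. Whether a character is trivial on $K_k$ then depends only on the characters of $N_J$ under it. By Lemma \ref{lem:packets} i) and ii), we get $\cl(K/K_k)\equiv|\mathcal{E}|\pmod{p^f}$. Hence $\cl(K/K_k)\pto\Sigma$.

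In Theorem \ref{th:JZ} we may take the integers $a$ distinct and prime to $p$. Then $R_a(t)=\sum_{e\geq0}r_{ap^e}(K)t^e$, and this series converges $p$-adically at $t=1$. Write $R_a=P/Q$ with coprime polynomials $P$ and $Q$. Evaluating the identity $QR_a=P$ at $t=1$ shows that $Q(1)\neq0$, and that $P(1)/Q(1)$ is the $p$-adic sum of the series. Therefore $\zeta_K$ is regular at $s=0$, and $\zeta_K(0)=\Sigma$. \qed

\section{Dependence of $\zeta_K(0)$ on the group}
\label{sec:dep}

\subsection{An oscillatory integral}
We keep the notation $G$ and $\fg$ of \S\ref{sec:reg}.

\begin{lemma}
\label{lem:orbits}
Let $K\subset G(F)$ be a compact open subgroup. Let $\Lambda$ be a $K$-stable lattice, and let $X\subset\fg\setminus\{0\}$ be a $K$-stable compact open set. Then the number of $K$-orbits in $X/\pi^k\Lambda$ tends $p$-adically to $0$.
\end{lemma}

\begin{proof}
Choose $c$ such that $\fn:=\pi^c\Lambda^\perp$ is small and $\exp\fn\subseteq K$. The orbits to be counted correspond to the elements of $\cX$ represented in $\pi^{-k-c}X$. Given $f$, take $J$ and $\cX_0$ as in Corollary \ref{cor:partition}. For large $k$, the set $\pi^{-k-c}X$ represents no element of $\cX_0$, and it is stable under translation by $p^{-J}\fn^\perp$. By Lemma \ref{lem:packets} i), the number of orbits is then divisible by $p^f$.
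\end{proof}

For compact open subsets $X_1,X_2,X_3$ of $\fg$, we set
$$ \Phi_k(X_1,X_2,X_3):=q^{k\dim_F\fg}\int_{X_1\times X_2\times X_3}\psi\big(\pi^{-k}\tr(x[a,b])\big)\dd x\dd a\dd b. $$
This is invariant under cyclic permutations of the three sets. Multiplying one of them by $\pi^c$ has the same effect as replacing $k$ by $k-c$.

\begin{proposition}
\label{prop:constant}
There is a constant $C$ such that $\Phi_k(L_1,L_2,L_3)\pto C$ for all lattices $L_1,L_2,L_3$ in $\fg$. For every small lattice $\fn$, we have
$$ \zeta_{\exp\fn}(0)=C/\vol(\fn). $$
\end{proposition}

\begin{proof}
Let $\fn$ be small and $N=\exp\fn$. Let $L$ be a lattice with $[\fn,L]\subseteq pL$, and let $X$ be an $N$-stable compact open set. Integrating over $b$, and then using Lemma \ref{lem:stab} for $L^\perp$, we get for large $k$
\begin{align}
\Phi_k(X,\fn,L)&=\vol(L)\int_{\pi^{-k}X}\vol\{a\in\fn;\ [x,a]\in L^\perp\}\dd x\nonumber\\
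&=\vol(\fn)\cdot\big|N\backslash(X/\pi^kL^\perp)\big|.\label{eq:orbits}
\end{align}

Let $L_1'\subseteq L_1$ be lattices. We apply (\ref{eq:orbits}) with $X=L_1\setminus L_1'$, $L=L_3$ and $\fn=\pi^cL_2$, where $c$ is large. By Lemma \ref{lem:orbits}, we obtain
$$ \Phi_k(L_1,L_2,L_3)-\Phi_k(L_1',L_2,L_3)\pto0. $$
With $L_1'=\pi L_1$, this says that $\Phi_k-\Phi_{k-1}\pto0$, so the sequence $\Phi_k(L_1,L_2,L_3)$ converges. It also shows that the limit does not depend on $L_1$. By cyclic symmetry, it depends on none of the three lattices.

Finally, (\ref{eq:orbits}) gives $\Phi_k(\fn,\fn,\fn^\perp)=\vol(\fn)\cl(N/N_j)$ when $\pi^k\cO=p^j\cO$. We conclude by Theorem \ref{th:A}.
\end{proof}

\subsection{Reduction to congruence subgroups}
\label{subsec:reduction}
From now on $A=\Mat_m(D)$ has degree $n=md$ prime to $p$, and $\fg\subset A$ is the kernel of $\tr$. Let $\fa:=\Mat_m(\cO_D)$ and $\fg_0:=\fa\cap\fg$, so that $\fa=\cO\oplus\fg_0$. We set $\Gamma_k:=\SL_m(\cO_D)\cap(1+\pi^k\fa)$. We fix $c$ so large that, for all $k\geq c$, the lattice $\pi^k\fg_0$ is small and
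$$ \Gamma_k=\exp(\pi^k\fg_0),\qquad 1+\pi^k\fa=\Gamma_k\times(1+\pi^k\cO). $$

\begin{lemma}
\label{lem:classes}
Let $Y\subset\fa^\times$ be a union of cosets of $\Gamma_c$ which contains no scalar, and on which $\Nrd$ is constant. Let $K$ be an open subgroup of $\SL_m(\cO_D)$ which stabilizes $Y$ under conjugation. Then the number of $K$-orbits in $Y/\Gamma_k$ tends $p$-adically to $0$.
\end{lemma}

\begin{proof}
The set $X:=Y\cdot(1+\pi^c\cO)$ contains no scalar, and it is a union of additive cosets of $\pi^c\fa$. Since $\Nrd$ is constant on $Y$ and $p\nmid n$, multiplication gives a $K$-equivariant bijection
$$ Y/\Gamma_k\times(1+\pi^c\cO)/(1+\pi^k\cO)\longrightarrow X/\pi^k\fa. $$
On the other hand, $X$ is the disjoint union over $u\in\cO/\pi^c\cO$ of sets $(u+\pi^c\cO)+X_u$, where $X_u\subset\fg_0\setminus\{0\}$ is compact, open and $K$-stable. We count the orbits in both ways and cancel the factor $q^{k-c}$. This gives
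$$ |K\backslash(Y/\Gamma_k)|=\sum_u|K\backslash(X_u/\pi^k\fg_0)|, $$
and Lemma \ref{lem:orbits} applies.
\end{proof}

\begin{proposition}
\label{prop:reduction}
Let $N:=\Gamma_c\subseteq K\subseteq\SL_m(\cO_D)$ and $Z:=K\cap F^\times$. Then
$$ \zeta_K(0)=\frac{|Z|^2}{[K:N]}\,\zeta_N(0). $$
\end{proposition}

\begin{proof}
The finite group $Z$ meets the torsion-free group $N$ trivially. Set $Y:=K\setminus ZN$. We count the commuting pairs $(g,h)$ in $K/\Gamma_k$, separating three cases: $g\in Y$; $g\in ZN$ and $h\in Y$; $g,h\in ZN$. After division by $|K/\Gamma_k|$, we get
$$ \cl(K/\Gamma_k)=|K\backslash(Y/\Gamma_k)|+\frac{|Z|}{[K:N]}\,|N\backslash(Y/\Gamma_k)|+\frac{|Z|^2}{[K:N]}\cl(N/\Gamma_k). $$
We conclude by Lemma \ref{lem:classes} and Theorem \ref{th:A}.
\end{proof}

\section{Computation of $\zeta_K(0)$}
\label{sec:comp}

It remains to find the constant $C$ of Proposition \ref{prop:constant}. We use an alternating sum modeled on the Euler--Poincar\'e functions of Serre \cite{Serre} and Kottwitz \cite{Kottwitz}. Lemma \ref{lem:nilpotent} is in the spirit of DeBacker's homogeneity theorem \cite{DeBacker}. Lemma \ref{lem:descent} is a form of Harish-Chandra descent, organized as in Howe's construction of tame supercuspidal representations \cite{Howe2}.

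\subsection{Euler integrals on the building}
Write $A=\operatorname{End}_D(V)$, where $V$ is a right $D$-vector space of dimension $m$. A \emph{norm} on $V$ is a function of the form $y(\sum e_i\delta_i)=\min_i(y_i+v(\delta_i))$, where $(e_i)$ is a basis and $y_i\in\R$. We say that this basis splits $y$. The set $\cB$ of norms modulo additive constants is the building of $\cG:=A^\times/F^\times$. For $a\in A$ with matrix $(a_{ij})$ in a splitting basis, the operator valuation of $a$ is
$$ v_y(a):=\inf_{w\neq0}\big(y(aw)-y(w)\big)=\min_{i,j}\big(v(a_{ij})+y_i-y_j\big). $$
We set $\fa_{y,r}:=\{a;\ v_y(a)\geq r\}$, $\fa_{y,r+}:=\{a;\ v_y(a)>r\}$ and $Q:=q^d$. We use the following standard facts (see \cite{BT}, \cite{BL}).
\begin{enumerate}
\item[(B1)] Any two norms have a common splitting basis. Hence $y\mapsto v_y(a)$ is concave along segments. If $y'$ is close to $y$, then $\fa_{y,0+}\subseteq\fa_{y',0}$.
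\item[(B2)] We have $\fa_{y,r}^\perp=\fa_{y,(-r)+}$.
\item[(B3)] The facets correspond to the hereditary orders $\fa_{y,0}$. The $\cG$-orbits of facets of dimension $\ell-1$ correspond to the compositions $m=m_1+\cdots+m_\ell$ up to rotation, with $\fa_{y,0}/\fa_{y,0+}\simeq\prod_i\Mat_{m_i}(\mathbb{F}_Q)$. The index of $\fa_{y,0}^\times F^\times$ in the stabilizer of the facet in $A^\times$ is $d$ times the number of rotations fixing the composition.
\item[(B4)] Let $E\subset A$ be a field extension of $F$, with centralizer $A_E$. The norms with $y(uw)=v(u)+y(w)$ for all $u\in E$, taken modulo constants, form the building of $A_E^\times/E^\times$. This identification is affine and equivariant, and the filtration of $A_E$ attached to $y$ is $(A_E\cap\fa_{y,r})_r$.
\end{enumerate}
Every extension $E/F$ of degree dividing $n$ embeds in $A$, uniquely up to conjugation. Then $A_E$ is central simple over $E$, of degree $n/[E:F]$ and of index $d/\gcd(d,[E:F])$. Such an $E$ is tame, so $\psi\circ\operatorname{Tr}_{E/F}$ is trivial on the maximal ideal of $\cO_E$ but not on $\cO_E$. The definitions and lemmata of this section therefore apply also to $A_E$ over $E$, for which we keep the valuation $v$.

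We give $A^\times$ the measure $|\Nrd a|^{-n}\dd a$, and we give $\cG$ its quotient by the measure on $F^\times$ for which $\cO^\times$ has volume $1$. Let $\phi$ be a $\cG$-invariant function on $\cB$ which is constant on the open cells $\sigma$ of a $\cG$-invariant polyhedral subdivision, with finitely many cells in each facet. We set
$$ \int_{\cG\backslash\cB}\phi\dd\chi:=\sum_{\sigma\bmod\cG}\frac{(-1)^{\dim\sigma}\,\phi(\sigma)}{\vol(\cG_\sigma)}, $$
where $\cG_\sigma$ is the stabilizer of $\sigma$. This does not depend on the subdivision, because the Euler characteristic with compact support is additive. If $\phi$ is constant on facets, then (B3) gives
\begin{equation}
\int_{\cG\backslash\cB}\phi\dd\chi=\frac1d\sum_{\ell\geq1}\frac{(-1)^{\ell-1}}{\ell}\sum_{m_1+\cdots+m_\ell=m}\frac{\phi(y)}{\vol(\fa_{y,0}^\times)},\label{eq:facets}
\end{equation}
where $y$ lies in a facet of type $(m_1,\ldots,m_\ell)$.

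\begin{definition}
For $r\geq0$, let $P_y(r):=\fa_{y,-r}\times\fa_{y,0}\times\fa_{y,0}$ and $U_r:=\bigcup_yP_y(r)$. For a measurable subset $W\subseteq A^3$ which is stable under simultaneous conjugation, we set
$$ I_A(r;W):=\int_{\cG\backslash\cB}\left(\int_{P_y(r)\cap W}\psi\big(\tr(x[a,b])\big)\dd x\dd a\dd b\right)\dd\chi(y), $$
and $I_A(r):=I_A(r;A^3)$.
\end{definition}

\subsection{Lemmata}

\begin{lemma}
\label{lem:zero}
We have
$$ \int_{\cG\backslash\cB}1\dd\chi=\frac{\prod_{i=1}^{m-1}(1-Q^i)}{n\vol(\fa^\times)},\qquad I_A(0)=\sum_{\substack{f\geq1\\ d\mid f\mid n}}\frac{q^{2f}}{f(q^f-1)}. $$
\end{lemma}

\begin{proof}
If the quotient $\phi(y)/\vol(\fa_{y,0}^\times)$ has the form $\prod_iu_{m_i}$, then the double sum in (\ref{eq:facets}) is the coefficient of $z^m$ in $\log(1+\sum_{i\geq1}u_iz^i)$.

Set $(Q)_i:=(1-Q)\cdots(1-Q^i)$. We have $\vol(\fa^\times)/\vol(\fa_{y,0}^\times)=(Q)_m/\prod_i(Q)_{m_i}$. The first formula thus follows from Euler's identity
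$$ \log\sum_{i\geq0}\frac{z^i}{(Q)_i}=\sum_{j\geq1}\frac{z^j}{j(1-Q^j)}. $$

For $r=0$, integration over $x$ imposes $[a,b]\in\fa_{y,0+}$. By (B2), the integral over $P_y(0)$ divided by $\vol(\fa_{y,0}^\times)$ is $\prod_iu_{m_i}$, where $u_i$ is the number of commuting pairs in $\Mat_i(\mathbb{F}_Q)$ divided by $|\GL_i(\mathbb{F}_Q)|$. The theorem of Feit and Fine \cite{FF} states that
$$ \log\Big(1+\sum_{i\geq1}u_iz^i\Big)=\sum_{i,j\geq1}\frac{Q^{2j}z^{ij}}{j(Q^j-1)}. $$
We obtain the second formula by setting $f=dj$.
\end{proof}

We set $\varepsilon:=1/n!$, and we keep the same $\varepsilon$ for the algebras $A_E$.

\begin{lemma}
\label{lem:convex}
Let $r\in\varepsilon\Z_{>0}$. Then $U_{r'}\subseteq U_{r-\varepsilon}$ for all $0\leq r'<r$, and $I_A(r;U_{r-\varepsilon})=I_A(r-\varepsilon)$.
\end{lemma}

\begin{proof}
For norms split by a given basis, the condition $(x,a,b)\in P_y(r')$ reads
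$$ y_j-y_i\leq\min\big(v(x_{ij})+r',\,v(a_{ij}),\,v(b_{ij})\big)\qquad(1\leq i,j\leq m). $$
Such a system is solvable if and only if the right-hand sides have nonnegative sum along every simple cycle. These conditions have the form $\ell r'+u\geq0$, with $0\leq\ell\leq m$ and $u\in v(D^\times)$. Their thresholds lie in $\varepsilon\Z$, because $m\,[v(D^\times):\Z]\leq n$. The same inequality holds for the algebras $A_E$. This proves the first claim.

Almost every pair $(a,b)$ generates the algebra $A$, and then it lies in only finitely many orders. Hence, by (B1), for almost every $\xi=(x,a,b)\in U_r$ the set $\Omega_r(\xi):=\{y;\ \xi\in P_y(r)\}$ is nonempty, compact and convex. It has Euler characteristic $1$.

Let $h$ be the indicator function of $A\times\fa\times\fa$. All maximal orders are conjugate, so $\int_\cG h(g\xi)\dd g$ is positive and finite for almost every $\xi\in U_r$. Let $w(\xi)$ be the quotient of $h(\xi)$ by this integral, so that $\int_\cG w(g\xi)\dd g=1$. Take a subdivision on whose cells $P_y(r)$ is constant. For a bounded invariant function $\Psi$ and a cell $\sigma$, Fubini's theorem and the unimodularity of $\cG$ give
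$$ \frac1{\vol(\cG_\sigma)}\int_{P_\sigma(r)}\Psi(\xi)\dd\xi=\int_{U_r}w(\xi)\Psi(\xi)\,\big|\{\sigma'\in\cG\sigma;\ \sigma'\subseteq\Omega_r(\xi)\}\big|\dd\xi. $$
Taking the alternating sum, we get
$$ I_A(r;W)=\int_{U_r\cap W}w(\xi)\,\psi\big(\tr(x[a,b])\big)\dd\xi. $$
This holds for every $r\geq0$, and $w$ does not depend on $r$. The second claim follows.
\end{proof}

\begin{lemma}
\label{lem:nilpotent}
Let $r\in\varepsilon\Z_{>0}$, and let $W_0$ be the set of triples $(x,a,b)$ such that all eigenvalues of $x$ have valuation greater than $-r$. Then $I_A(r;W_0)=I_A(r-\varepsilon)$.
\end{lemma}

\begin{proof}
We have $U_{r-\varepsilon}\subseteq W_0$. By Lemma \ref{lem:convex}, it suffices to show, for each $y$, that the integral of $\psi(\tr(x[a,b]))$ over
$$ S:=P_y(r)\cap(W_0\setminus U_{r-\varepsilon}) $$
vanishes.

i) The set $S$ is stable under translation of $a$ and $b$ by $\fa_{y,0+}$. Indeed, suppose that $\xi\in P_y(r)\cap P_{y'}(r-\varepsilon)$. By concavity, there are points $y''$ arbitrarily close to $y$ such that $\xi\in P_{y''}(r'')$ for some $r''<r$. By (B1), the translates of $\xi$ lie in $P_{y''}(r'')$, hence in $U_{r-\varepsilon}$.

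ii) For $(x,a,b)\in S$, one of $v_y([x,a])$ and $v_y([x,b])$ equals $-r$. Assume the contrary. Let $\operatorname{gr}V$ be the graded module attached to $y$, over the graded division ring $\operatorname{gr}D$. Then $x$, $a$, $b$ induce endomorphisms $\bar x$, $\bar a$, $\bar b$ of $\operatorname{gr}V$, of degrees $-r$, $0$, $0$, and $\bar x$ commutes with $\bar a$ and $\bar b$. By the condition on the eigenvalues, $\bar x$ is nilpotent. The kernels of its powers form a flag of graded submodules which is stable under $\bar a$ and $\bar b$.

Choose a homogeneous basis $(\bar e_i)$ adapted to this flag, and lift it to a basis $(e_i)$ which splits $y$. Let $h_i$ be the least integer with $\bar x^{h_i}\bar e_i=0$. If $v(x_{ij})+y_i-y_j=-r$, then $h_i<h_j$. If $v(a_{ij})+y_i-y_j=0$, then $h_i\leq h_j$, and likewise for $b$. For small $\delta>0$, the norm $y'$ with $y_i'=y_i-\delta h_i$ therefore satisfies $v_{y'}(x)>-r$ and $v_{y'}(a),v_{y'}(b)\geq0$. So $(x,a,b)\in U_{r-\varepsilon}$, which is a contradiction.

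iii) We have $\tr(x[a,b])=\tr([x,a]b)=\tr([b,x]a)$. If $v_y([x,a])=-r$, then this remains true on $a+\fa_{y,0+}$, and the integral over $b+\fa_{y,0+}$ vanishes by (B2). The other case is symmetric. Hence, for fixed $x$, the integral over each coset of $\fa_{y,0+}\times\fa_{y,0+}$ in $S$ is zero.
\end{proof}

\subsection{Descent to centralizers}
Let $\cC$ be the group of elements of $\overline F^\times$ having a power, of exponent prime to $p$, in $\pi^\Z$. It is stable under the Galois group, and its elements of valuation $0$ are the roots of unity of order prime to $p$. For each $\alpha\in\overline F^\times$ with $v(\alpha)\in\Z_{(p)}$, there is a unique $c\in\cC$ with $v(\alpha-c)>v(\alpha)$. We call it the \emph{leading term} of $\alpha$. By uniqueness, it lies in $F(\alpha)$. In particular, every tame extension of $F$ has a uniformizer in $\cC$, and this uniformizer defines the same group $\cC$. We set
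$$ \cC_r:=\{0\}\cup\{c\in\cC;\ v(c)=-r\}. $$

\begin{lemma}
\label{lem:descent}
For $r\in\varepsilon\Z_{>0}$, we have
$$ I_A(r)=\sum_{\substack{c\in\cC_r\\ [F(c):F]\mid n}}\frac{I_{A_{F(c)}}(r-\varepsilon)}{[F(c):F]\;e(F(c)/F)}. $$
\end{lemma}

\begin{proof}
When the base field is a tame extension, we take its uniformizer in $\cC$, and we rescale $v$ and $r$ during this proof so that the value group is $\Z$.

i) We first attach a semisimple element to $x$. Let $p^t$ be the least power of $p$ with $p^tr\in\Z_{(p)}$, and write $p^tr=u/e$ in lowest terms. Let $x\in A$ have all its eigenvalues of valuation at least $-r$. We set
$$ \gamma(x):=\lim_{i\to\infty}x^{p^t}\big(\pi^ux^{p^te}\big)^{(p^{i!}-1)/e}\in F[x]. $$
On the generalized eigenspace of an eigenvalue $\alpha$, this element acts by the leading term of $\alpha^{p^t}$ if $v(\alpha)=-r$, and by $0$ otherwise. Thus two eigenvalues $\alpha,\alpha'$ give the same scalar if and only if $v(\alpha-\alpha')>-r$. The elements $\gamma(x)$ fall into finitely many conjugacy classes. For such an element $\gamma$, let $W_\gamma$ be the set of triples for which $\gamma(x)$ is conjugate to $\gamma$. Then $I_A(r)$ is the sum of the $I_A(r;W_\gamma)$ over these classes. The class $\gamma=0$ gives the term $c=0$, by Lemma \ref{lem:nilpotent}.

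Fix $\gamma\neq0$, write $F[\gamma]=E_1\times\cdots\times E_s$ as a product of fields, and let $V=\bigoplus V_i$ be the corresponding decomposition. If $x\in\fa_{y,-r}$ and $\gamma(x)=\gamma$, then the limit formula shows that $y$ lies in
$$ \cB^\gamma:=\{y\in\cB;\ v_y(\gamma)\geq-u/e\}. $$
The idempotents of $F[\gamma]$ lie in $\cO[\pi^u\gamma^e]$, and each $E_i$ has a basis of powers of $\gamma$ which splits its valuation. It follows that $\cB^\gamma$ consists of the direct sums of norms on the $V_i$ which are compatible with $E_i$ as in (B4).

ii) We now pass to the centralizer. Let $B$ be the centralizer of $\gamma$ in $A$, and let $B'$ be its orthogonal complement. Set $\cM:=B^\times/F^\times$ and $B_\gamma:=\{x\in B;\ \gamma(x)=\gamma\}$, which is open in $B$. Let $x\in B_\gamma\cap\fa_{y,-r}$. The eigenvalues of $\ad x$ have valuation greater than $-r$ on $B$, and equal to $-r$ on $B'$. So the projection onto $B'$ is a limit of powers of the operator $\pi^u(\ad x)^{p^te}$, which preserves every $\fa_{y,r'}$. Hence the filtration splits along $A=B\oplus B'$. On $B'$ this operator has unit eigenvalues, so it preserves $v_y$, and $\ad x$ lowers $v_y$ by exactly $r$.

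Set $\Delta:=|\det(\ad x|_{B'})|=q^{r\dim B'}$, and write $B'_{r'}:=B'\cap\fa_{y,r'}$. By (B2),
$$ \int_{B'_0\times B'_0}\psi\big(\tr([x,a]b)\big)\dd a\dd b=\vol(B'_0)\vol(B'_{r+})=\frac{\vol(B'_0)\vol(B'_{0+})}{\Delta}=\frac1\Delta. $$
On the other hand, $(g,x)\mapsto gxg^{-1}$ is a bijection from $\cG\times_\cM B_\gamma$ onto the set of $x$ for which $\gamma(x)$ is conjugate to $\gamma$. Its Jacobian is $\Delta$, so the two factors cancel. We choose a subdivision for which $\cB^\gamma$ is a union of cells. For a cell $\sigma$, the integral over $\cG/\cM$ splits according to the $\cM$-orbit of $\sigma'=g^{-1}\sigma$, and each orbit has weight $\vol(\cG_\sigma)/\vol(\cM_{\sigma'})$. We obtain
\begin{equation}
I_A(r;W_\gamma)=\int_{\cM\backslash\cB^\gamma}\left(\int_{P_y(r)\cap(B_\gamma\times B\times B)}\psi\big(\tr(x[a,b])\big)\dd x\dd a\dd b\right)\dd\chi(y),\label{eq:descent}
\end{equation}
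where the measures are those of $B$ and $\cM$.

iii) Suppose that $s\geq2$. The group $\R^s/\R$ acts on $\cB^\gamma$ by adding constants to the norms on the $V_i$. This action commutes with $\cM$, so it does not change the stabilizer $\cM_y$. It does not change the filtration of $B$ either. The center of $\cM$ acts through a cocompact subgroup of $\R^s/\R$. Thus the orbits of $\R^s/\R$ in $\cM\backslash\cB^\gamma$ are compact tori of dimension $s-1$, on which the inner integral and $\vol(\cM_y)$ are constant. These tori have Euler characteristic $0$. Integrating along them first, we find that (\ref{eq:descent}) vanishes.

iv) Suppose that $E=F[\gamma]$ is a field. For $x\in B_\gamma$, all the eigenvalues of $x$ then have valuation $-r$, so $nr=-v(\Nrd x)\in\Z$. Since $p\nmid n$, we get $t=0$. Hence $B_\gamma-\gamma$ is the set of elements of $B=A_E$ whose eigenvalues have valuation greater than $-r$. Translation by $\gamma$ does not change $\tr(x[a,b])$ on $B^3$. Moreover, $\vol(\cM_y)$ is $e(E/F)$ times the volume of the stabilizer of $y$ in $A_E^\times/E^\times$. By (B4) and by Lemma \ref{lem:nilpotent} for $A_E$, formula (\ref{eq:descent}) becomes
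$$ I_A(r;W_\gamma)=\frac{I_{A_E}(r-\varepsilon)}{e(E/F)}. $$
The classes of such elements $\gamma$ correspond to the Galois orbits of the nonzero $c\in\cC_r$ with $[F(c):F]\mid n$. Each orbit has $[F(c):F]$ elements, which gives the formula.
\end{proof}

\begin{proposition}
\label{prop:exact}
For every integer $k\geq0$, we have
$$ I_A(k)=\sum_{\substack{e,f\geq1\\ d\mid ef\mid n}}\frac{q^{2f}}{ef\,(q^f-1)}\sum_{j\mid e}\mu(j)\,q^{kef/j}. $$
\end{proposition}

\begin{proof}
Let $\mathbf{c}=(c_r)$ run over the families with $c_r\in\cC_r$ for $r=\varepsilon,2\varepsilon,\ldots,k$, and write $E=F(\mathbf{c})$. We apply Lemma \ref{lem:descent} for $r=k,k-\varepsilon,\ldots,\varepsilon$, each time over the field already generated. This gives
$$ I_A(k)=\sum_{\mathbf{c};\ [E:F]\mid n}\frac{I_{A_E}(0)}{[E:F]\,e(E/F)}. $$
By Lemma \ref{lem:zero}, $I_{A_E}(0)$ is the sum of $q_L^2/([L:E](q_L-1))$ over the unramified extensions $L/E$ with $d\mid[L:F]\mid n$, where $q_L$ is the order of the residue field of $L$. Hence
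$$ I_A(k)=\sum_{\substack{L\subset\overline F\\ d\mid[L:F]\mid n}}\frac{q_L^2\;\nu_k(L)}{[L:F]\,e(L/F)\,(q_L-1)}, $$
where $\nu_k(L)$ counts the families $\mathbf{c}$ with entries in $L$ for which $L/F(\mathbf{c})$ is unramified.

Let $L$ have ramification index $e$ and residue degree $f$. The value group of $F(\mathbf{c})$ is generated by $1$ and by the $r$ with $c_r\neq0$. Indeed, if these generate $\frac1{e_0}\Z$, then $F(\mathbf{c})$ lies in an unramified extension of $F(\pi^{1/e_0})$. For $j\mid e$, there are $(q^f)^{ke/j}$ families with entries in $L$ which are supported in $\frac je\Z$. By M\"obius inversion,
$$ \nu_k(L)=\sum_{j\mid e}\mu(j)\,q^{kef/j}. $$
Since $p\nmid e$, there are exactly $e$ fields $L\subset\overline F$ with given $e$ and $f$. The formula follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}
Since $p\nmid n$, we have $\fa_{y,0}=\cO\oplus\fg_y$ with $\fg_y:=\fa_{y,0}\cap\fg$, and the self-dual measure on the center gives $\cO$ the volume $q^{1/2}$. For an integer $k$, the integral over $P_y(k)$ in the definition of $I_A(k)$ is therefore $q^{k+3/2}\Phi_k(\fg_y,\fg_y,\fg_y)$. The sum (\ref{eq:facets}) is finite, and its coefficients do not depend on $k$. By Proposition \ref{prop:constant} and Lemma \ref{lem:zero}, we get
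$$ q^{-k}I_A(k)\pto q^{3/2}\,C\,\frac{\prod_{i=1}^{m-1}(1-Q^i)}{n\vol(\fa^\times)}. $$

Take $c$ as in \S\ref{subsec:reduction}, and so large that $N:=\Gamma_c$ lies in $K$. We have $C=\vol(\pi^c\fg_0)\,\zeta_N(0)$. Since $\Nrd$ maps $\fa^\times$ onto $\cO^\times$ and $1+\pi^c\fa$ onto $1+\pi^c\cO$, we also have
$$ \vol(\fa^\times)=(q-1)\,q^{-1/2}\,[\SL_m(\cO_D):N]\,\vol(\pi^c\fg_0). $$
Hence
\begin{equation}
q^{-k}I_A(k)\pto\frac{q^2}{q-1}\cdot\frac{\zeta_N(0)\prod_{i=1}^{m-1}(1-Q^i)}{n\,[\SL_m(\cO_D):N]}.\label{eq:limit1}
\end{equation}

In Proposition \ref{prop:exact}, only the terms with $f=1$ and $j=e$ survive when we divide by $q^k$ and take the $p$-adic limit. Therefore
\begin{equation}
q^{-k}I_A(k)\pto\frac{q^2}{q-1}\sum_{\substack{e\geq1\\ d\mid e\mid n}}\frac{\mu(e)}e=\frac{q^2}{q-1}\cdot\frac{\mu(d)\varphi(n)}{n\,\varphi(d)}.\label{eq:limit2}
\end{equation}
Comparing (\ref{eq:limit1}) with (\ref{eq:limit2}) proves the theorem for $N$. Proposition \ref{prop:reduction} then proves it for $K$. Finally, $\SL_n(\cO)$ contains exactly $\gcd(n,q-1)$ scalars. \qed

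\section{Application: Similarity classes of matrices}
\label{sec:app}

We prove Theorem \ref{th:C}. The first limit follows from Theorems \ref{th:A} and \ref{th:B}, because $\SL_n(\cO)/\Gamma_k=\SL_n(\cO/\pi^k\cO)$.

For the second limit, take $D=F$, $K=\PGL_n(\cO)$ and $N=\Gamma_c$. Since $p\nmid n$, the group $N$ embeds in $K$ with index $[\SL_n(\cO):N]$. From $\fa=\cO\oplus\fg_0$, we see that $q^{-k}s_n(k)$ is the number of $K$-orbits in $\fg_0/\pi^k\fg_0$. By Lemma \ref{lem:orbits} for $G=\PGL_n$, the number of orbits outside $\pi^c\fg_0$ tends $p$-adically to $0$.

The exponential identifies the remaining orbits with the $K$-orbits in $N/\Gamma_k$. Let $g\in\GL_n(\cO)$ run over lifts of the elements of $K/N$. By Burnside's lemma, applied once to $K$ and once to $N$, the number of these orbits is
$$ \frac1{|K/\Gamma_k|}\sum_g\big|\{(h,h')\in gN/\Gamma_k\times N/\Gamma_k;\ hh'=h'h\}\big|=\frac1{[K:N]}\sum_g\big|N\backslash(gN/\Gamma_k)\big|. $$
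If $g$ is nontrivial in $K/N$, then $gN$ contains no scalar, and the corresponding term tends to $0$ by Lemma \ref{lem:classes}. The term $g=1$ is $\cl(N/\Gamma_k)$. By Theorems \ref{th:A} and \ref{th:B}, we conclude that
$$ \frac{s_n(k)}{q^k}\pto\frac{\zeta_N(0)}{[\SL_n(\cO):N]}=\frac{\varphi(n)}{\prod_{i=1}^{n-1}(1-q^i)}. $$
This completes the proof. \qed

\end{document}
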